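\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\Bigl\langle\frac{d#1}{dt}\Bigr\rangle}

\begin{document}

\title{SPIN EFFECTS IN GRAVITATIONAL RADIATION BACKREACTION ON GENERIC ORBITS:\\
TAILS AND LEADING LOGARITHMS TO ALL ORDERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radiative evolution of an eccentric, inclined orbit about a Kerr black hole is studied to first order in the spin. The averaged losses found by {\em Ryan (1996)} and {\em Gergely, Perj\'es and Vas\'uth (1998)} are extended to two infinite sequences of post-Newtonian (PN) terms, of relative orders $v^{3+6k}\ln^kv$ and $v^{6+6k}\ln^kv$. Every member is obtained for the energy, the angular momentum, the Carter constant and the inclination, with no expansion in the eccentricity or the inclination. The members of the first sequence are shown to be polynomials in the eccentricity, apart from a common factor. They are written out through 7.5PN order. The members of the second, which begins with the 3PN spin-orbit tail, are convergent sums of Bessel functions. For generic orbits, earlier results end at 6PN order and give the tails only as series in the eccentricity.
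\end{abstract}

\maketitle

\section{Introduction}

A compact body captured by a massive black hole spends a long time on an orbit that is both eccentric and inclined. Its gravitational signal is governed by the slow drift of the energy $E$, the axial angular momentum $L_z$ and the Carter constant $C$. The last of these controls the inclination $\iota$, and its drift cannot be read off from the losses on equatorial orbits.

Ryan \cite{Ryan} and Gergely, Perj\'es and Vas\'uth \cite{GPV} computed the three drifts in the Lense-Thirring approximation, that is, to first order in the spin and at the lowest order in the velocity at which the spin appears. Their formulas hold for every eccentricity $e<1$ and every inclination. Flanagan and Hinderer \cite{FH} added the terms quadratic in the spin. For eccentric precessing binaries of arbitrary masses, radiation reaction has recently been completed at 2PN order \cite{2PN}.

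Higher orders have been reached by expanding the solutions of the Teukolsky equation. For generic orbits the best result is that of Sago, Fujita, Isoyama and Nakano \cite{SFIN}, at 6PN order and through $e^{16}$. Castillo {\em et al.} have reached 12PN order for inclined orbits with $e=0$ \cite{Sph}. They have also reached 10PN order and $e^{20}$ for equatorial orbits, where they resum several spin terms into closed functions of $e$ \cite{Equ}. Henry and Khalil \cite{HK} give the spin-orbit tail for aligned spins as a series in $e$. To our knowledge, no term beyond 6PN order is known for an orbit that is both eccentric and inclined.

Without spin, some terms are known at all orders. The highest logarithms are governed by a renormalization group equation \cite{GR} and can be factored out of each mode \cite{JM}. Munna and Evans \cite{ME} used this to express the leading logarithms of eccentric Schwarzschild orbits as moments of the Peters-Mathews spectrum \cite{PM}. Their work is the model for ours.

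Here we obtain the corresponding sequences at first order in the spin, for generic orbits. Three effects must be added to the Schwarzschild problem. Frame dragging splits and modulates each line of the mass quadrupole spectrum. The spin enters the current quadrupole. Finally, the exponent of the logarithms itself depends on the spin \cite{ILPZ}.

Section II recalls the balance equations and the orbit. In Sec.~III we separate the tails and logarithms from the power of each mode and bound the order of the remainder. In Sec.~IV we compute all moments of the Lense-Thirring spectrum. The losses are assembled in Sec.~V, where Eqs.~(\ref{main}) and (\ref{coef}) are the main result. Comparisons with other work are made in Sec.~VI.

We use the PN expansion in its usual sense. Each mode is expanded as a formal series in the velocity $v$ and in $\ln v$, and the modes are then summed. A term $v^N\ln^kv$ is said to have {\em weight} $N-6k$, and $O_n$ stands for terms of weight $n$ or more. In a loss, weights are counted from its Newtonian value, and in $d\iota/dt$ from that of $L^{-1}dL/dt$. The terms linear in the spin will turn out to have weights $3,5,6,\dots$, and we determine all those of weights 3 and 6. As in \cite{GPV}, only the radiation escaping to infinity is considered.

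\section{The Orbit and the Balance Equations}

We put $G=c=M=1$, denote the spin of the hole by $q$, and work to first order in $q$. The particle has mass $\mu$. Its turning points in Boyer-Lindquist coordinates are $p/(1\pm e)$, and
\begin{equation}
v=p^{-1/2},\qquad \ve=1-e^2,\qquad L^2=C+L_z^2,\qquad \cos\iota=L_z/L .
\end{equation}
The orbit is assumed nonresonant, with $0\le e<1$.

Following \cite{GPV}, we locate the particle by the longitude $\Phi$ of the node and the angle $\Psi$ from the node. The radiation has the frequencies
\begin{equation}
\omega=m\Omega_\Phi+j(\Omega_\Psi-\Omega_r)+n\Omega_r ,
\end{equation}
and the customary polar harmonic number is $j-m\,{\rm sgn}L_z$. Let $F=F_{\ell mjn}$ be the power in one spheroidal mode. Each action variable decreases at the rate $\sum F/\omega$ weighted with its harmonic number \cite{Sago06,Iso}. To first order in $q$ the polar action is $L-|L_z|$, so that
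\begin{equation}
\av{E}=-\sum F,\qquad \av{L}=-\sum\frac{j}{\omega}F,\qquad
L\sin\iota\av{\iota}=\sum\frac{m-j\cos\iota}{\omega}F .
\label{bal}
\end{equation}
These are long-time averages. The term of \cite{GPV} that depends on the position of the periastron therefore does not appear.

We shall need the motion explicitly only in the Lense-Thirring approximation. Measure lengths in units of $p$, times in units of $p^{3/2}$ and $L$ in units of $\mu/v$, and put
\begin{equation}
\sigma=qv^3,\qquad u=1/r=1+e\cos\chi,\qquad w=e\sin\chi .
\end{equation}
The equations of motion of \cite{GPV} become
\begin{equation}
\dot r^2=w^2\bigl[L^2+4\sigma(u+2)\cos\iota\bigr],\qquad \dot\Psi=Lu^2,\qquad \dot\Phi=2\sigma u^3,\qquad
L=1-\sigma(3+e^2)\cos\iota .
\label{LT}
\end{equation}
Since $\dot r=w\dot\chi/u^2$, the anomaly $\chi$ and the phase $\vartheta=j(\Psi-\chi)+m\Phi$ obey
\begin{equation}
\dot\chi=u^2(1+h),\qquad h=\sigma(2u+\ve)\cos\iota,\qquad
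\dot\vartheta=2\sigma\bigl[(m-j\cos\iota)u^3-2ju^2\cos\iota\bigr].
\label{chi}
\end{equation}

\section{Tails and Logarithms of the Radiated Modes}

The factorization used below is known \cite{JM,ILPZ}, and a matrix equation like (\ref{RG}) appears in \cite{CSZ}. We go through the argument because we need the weight of the remainder. In this section $r$ and $\omega$ are in units of $M$.

The radial Teukolsky equation is
\begin{equation}
\Delta^2(\Delta^{-1}R')'+\Bigl[\frac{{\cal K}^2+4i(r-1){\cal K}}{\Delta}-8i\omega r-\lambda\Bigr]R=0,
\label{teuk}
\end{equation}
with $\Delta=r^2-2r+q^2$ and ${\cal K}=(r^2+q^2)\omega-mq$. The eigenvalue $\lambda$ is a power series in $q\omega$. Up to a constant, the power of a mode is \cite{ST}
\begin{equation}
F=\frac{|{\cal S}[R^{\rm in}]|^2}{\omega^4|B^{\rm inc}|^2}.
\end{equation}
Here $R^{\rm in}$ is ingoing at the horizon, and $B^{\rm inc}$ is the coefficient of $r^{-1}e^{-i\omega r_*}$ in it at infinity. The functional ${\cal S}[R]$ is an orbital average of $R$, $R'$ and $R''$, of size $R/p^2$. Its coefficients expand in powers of $v$ without logarithms. The modes $\pm(m,j,n)$ have equal power, so we take $\omega>0$. We also take $n\neq0$ for the moment, so that $\omega$ is of order $v^3$.

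Equation (\ref{teuk}) is an Euler equation with exponents $\ell+2$ and $1-\ell$, perturbed by power series in $x=\omega r$ and $y=1/r$. It has the formal solutions
\begin{equation}
U_+=r^{\ell+2}\sum_{a,b\ge0}\Pi^+_{ab}\,x^ay^b,\qquad
U_-=r^{1-\ell}\sum_{a,b\ge0}\Pi^-_{ab}\,x^ay^b ,
\label{U}
\end{equation}
where $\Pi^\pm_{00}=1$ and the other $\Pi^\pm_{ab}$ are polynomials in $\ln(r/r_0)$. We fix them uniquely by requiring that each further term whose power of $r$ is $\ell+2$ or $1-\ell$ vanish at $r=r_0$.

The derivative of $U_\pm$ with respect to $\ln r_0$ is again a solution, and its components along $U_\pm$ are read off from just these terms. The coefficients in $R^{\rm in}=\alpha U_++\beta U_-$ therefore satisfy
\begin{equation}
\frac{d}{d\ln r_0}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}={\sf M}\begin{pmatrix}\alpha\\ \beta\end{pmatrix},\qquad
{\sf M}=\begin{pmatrix}g&\omega^{2\ell+1}g_1\\ g_2&-g\end{pmatrix},
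\label{RG}
\end{equation}
where $g,g_1,g_2$ are power series in $\omega$. The trace vanishes because the Wronskian, a multiple of $\Delta$, contains no logarithm.

Both $g_1$ and $g_2$ vanish at $\omega=0$. For $g_1$, the reason is that the flat-space solutions are $e^{\pm ix}$ times Laurent polynomials. For $g_2$, it is that the static solution $R^{\rm in}$ equals $\Delta^2$ times a power of $(r-r_+)/(r-r_-)$ times a polynomial of degree $\ell-2$, with $r_\pm$ the horizon radii. This grows as $r^{\ell+2}$ and has no logarithm at large $r$.

The eigenvalues $\pm\gamma$ of ${\sf M}$ describe the monodromy about infinity. Thus $\gamma=\nu-\ell$, where $r^{\nu+2}$ is the leading near-zone behavior of the growing solution of Mano, Suzuki and Takasugi \cite{MST,ST}. The series $\gamma$ is real and starts with a nonzero term in $\omega^2$. From $\gamma^2=g^2+O(\omega^7)$ we get $g=\gamma+O(\omega^5)$. For $\ell=2$ the continued fraction of \cite{MST} reads, through order $\omega^3$,
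\[
5\gamma\bigl(1+\tfrac29mq\omega\bigr)+\tfrac{32}{3}\omega^2-\tfrac43mq\omega^3=\tfrac{10}{21}\omega^2\bigl(1-\tfrac59mq\omega\bigr),
\]
and gives the known value \cite{ILPZ}
\begin{equation}
\gamma=-\tfrac{214}{105}\,\omega^2+\tfrac23\,mq\,\omega^3+O(\omega^4).
\label{gam}
\end{equation}

At fixed $r$ the function $R^{\rm in}$ is analytic in $\omega$. Hence $\alpha$ and $\beta$ are power series in $\omega$ at $r_0=1$, and we may normalize $\alpha=1$ there. They are carried to other values of $r_0$ by the matrix $\cosh(\gamma\ln r_0)+{\sf M}\gamma^{-1}\sinh(\gamma\ln r_0)$. For $r_0=p$ and for $r_0=1/\omega$, the product $\gamma\ln r_0$ has weight 0 and $\gamma^{-1}\sinh(\gamma\ln r_0)$ has weight $-6$. In both cases
\begin{equation}
\alpha=r_0^{\gamma}+O_9,\qquad \beta=O_{-3}.
\label{ab}
\end{equation}

On the orbit we choose $r_0=p$. Then $U_\pm$ contain no $\ln v$, and $U_-/U_+=O(v^{4\ell+2})$. Consequently ${\cal S}[R^{\rm in}]=p^\gamma{\cal S}[U_+]$, up to terms that are smaller by weight $4\ell-1\ge7$.

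In the wave zone we choose $r_0=1/\omega$. At fixed $x$, the functions $\omega^{\ell+2}U_+$ and $\omega^{1-\ell}U_-$ are power series in $\omega$. So are the coefficients $b_\pm(\omega,q)$ of their ingoing parts $x^{-1-2i\omega}e^{-ix}$, and $b_+\neq0$ in flat space. By (\ref{ab}),
\begin{equation}
|B^{\rm inc}|=\omega^{-\ell-3}\,|\alpha b_++\omega^{2\ell+1}\beta b_-|=\omega^{-\ell-3-\gamma}\,|b_+|\,(1+O_9).
\end{equation}

Next we use a symmetry. Equation (\ref{teuk}) is unchanged by complex conjugation combined with $(\omega,q)\to(-\omega,-q)$. Hence $\gamma$ is unchanged by this substitution, and $\overline{\Pi^+_{ab}(-q)}=(-1)^a\Pi^+_{ab}(q)$. Regard $\omega^{\ell+2}U_+$ as a function of $(x;\omega,q)$. The last relation says that its complex conjugate at $(x;-\omega,-q)$ is, up to sign, its value at $(xe^{i\pi};\omega,q)$ with $r_0$ replaced by $r_0e^{i\pi}$. By (\ref{RG}), this change of $r_0$ produces only the phase $e^{-i\pi\gamma}$, up to $O(\omega^5)$.

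The ingoing wave is dominant in the upper half of the $x$ plane, so its coefficient is the same on both halves of the real axis. Continuing $x^{-2i\omega}$ supplies the factor $e^{2\pi\omega}$. Therefore
\begin{equation}
|b_+(-\omega,-q)|=e^{2\pi\omega}\,|b_+(\omega,q)|\,[1+O(\omega^5)] .
\end{equation}

Call a series {\em even} if it is invariant under $(v,q)\to(-v,-q)$. We have just shown that $e^{2\pi\omega}|b_+|^2$ is even to the accuracy needed. The series $|{\cal S}[U_+]|^2$ is even as well. Indeed, the substitution keeps $p$, $e$ and $E$, and reverses $L$, $L_z$ and all frequencies. It yields the mirror image of the hole and the orbit under reversal of the azimuth, with the radial and polar phases counted backwards. The mode with the same labels becomes the complex conjugate of the mirror image of the original mode, and $U_+$ becomes $\overline{U_+}$.

Collecting the factors, and noting that $|\omega|p/v$ is an even series without $\ln v$, we obtain
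\begin{equation}
F=v^{2\gamma}\,e^{2\pi|\omega|}\,\hat F+O_7 ,
\label{fact}
\end{equation}
where $\hat F$ is an even power series of size $\omega^{2\ell+2}p^{2\ell}$. For $n=0$ one has $\omega=O(v^5)$, and this size shows that such modes enter (\ref{bal}) only at weight 10 or more.

In an even series, the terms without $q$ have even weight and those linear in $q$ have odd weight. The series $\hat F$, $\omega/v^3$ and $v^{2\gamma}$ are all even. Wave generation at 1.5PN order \cite{KWW} shows that the spin first enters $\hat F$ at relative order $qv^3$. It also shows that the Newtonian and $qv^3$ terms are those of the mass and current quadrupoles on the Lense-Thirring orbit. Spheroidal harmonics mix $\ell=2$ with $\ell=3$ by an amount $q\omega$. This does not affect these terms, because the $\ell=3$ amplitudes are smaller by a factor $v$.

There is thus no spin term of weight 1. It follows that spin-independent 1PN corrections, including the choice of radial coordinate, cannot contribute at weight 3. A spin term of even weight needs an odd power of $2\pi|\omega|$ from (\ref{fact}). So there is none of weight 4, and those of weight 6 come from the first power alone.

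For the spin terms of weights 3 and 6, and the spin-free terms of weights 0 and 3, we may therefore keep only $\ell=2$. Returning to the units of (\ref{LT}) and inserting (\ref{gam}), we have
\begin{equation}
F={\cal P}\,\bigl(1+2\pi v^3|\omega|\bigr)\sum_{k=0}^\infty\frac{\Lambda^k}{k!}\,\omega^{2k}\Bigl(1-\frac{35k}{107}\,\sigma m\omega\Bigr),\qquad
\Lambda=-\frac{428}{105}\,v^6\ln v ,
\label{F}
\end{equation}
where ${\cal P}$ and $\omega$ are the power and frequency of the mode in the Lense-Thirring approximation.

\section{Moments of the Lense-Thirring Spectrum}

The quadrupole tensors are \cite{KWW,GPV}
\begin{equation}
I_{ab}=\mu\,r^{\langle a}r^{b\rangle},\qquad J_{ab}=\mu\,r^{\langle a}N^{b\rangle},\qquad {\bf N}={\bf r}\times\dot{\bf r}-\tfrac32{\bf S},
\end{equation}
where the brackets denote the symmetric trace-free part and ${\bf S}$ is the spin vector. They radiate the power $\frac15\dddot I_{ab}\dddot I_{ab}+\frac{16}{45}\dddot J_{ab}\dddot J_{ab}$. By (\ref{bal}) and (\ref{F}), we need sums of ${\cal P}/\omega^6$ against the functions
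\begin{equation}
f(\omega)=\omega^N|\omega|^s,\qquad d=N+s\ge5 .
\end{equation}

Up to constant phases, the spherical component $m$ of $I_{ab}$ is
\begin{equation}
\mu\sum_{j=0,\pm2}\sqrt{c_j}\;d_{mj}(\iota)\,Q^je^{i\vartheta},\qquad Q^j=u^{-2}e^{ij\chi},\qquad c_{\pm2}=\tfrac14,\quad c_0=\tfrac16 .
\end{equation}
The rank-two Wigner functions $d_{mj}$ satisfy
\begin{equation}
\sum_md_{mj}^2=1,\qquad \sum_mm\,d_{mj}^2=j\cos\iota,\qquad
\sum_mm(m-j\cos\iota)\,d_{mj}^2=\tfrac12(6-j^2)\sin^2\iota .
\label{wig}
\end{equation}

On the Kepler orbit ($\sigma=0$), let a subscript $n$ denote the coefficient of $e^{i\omega_nt}$, where $\omega_n=n\ve^{3/2}$. Put $P=u^{-1}e^{i\chi}$, $J=J_n(ne)$, $J'=J_n'(ne)$ and $\rho=e/(1+\sqrt\ve)$. Integration over the eccentric anomaly gives the standard coefficients
\begin{align}
Q^2_n&=\frac{2}{n^2e^2\ve^2}\Bigl[(2n\ve^{3/2}-1-\ve)J+2e\sqrt\ve\,(n\sqrt\ve-1)J'\Bigr],\nonumber\\
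Q^0_n&=-\frac{2J}{n^2\ve^2},\qquad P_n=\frac{1}{n\ve}\Bigl(J'+\frac{\sqrt\ve}{e}J\Bigr),\qquad [u]_n=\ve J,\label{bes}\\
[u^2]_n&=\ve^{3/2}\sum_{l=-\infty}^{\infty}\rho^{|l|}J_{n-l}(ne),\qquad
[u^3]_n=\ve^{3/2}\sum_{l=-\infty}^{\infty}(1+|l|\sqrt\ve)\,\rho^{|l|}J_{n-l}(ne).\nonumber
\end{align}
For $n=0$ one has instead $Q^2_0=5e^2/(2\ve^2)$ and $Q^0_0=(2+3e^2)/(2\ve^2)$, while $P_0$ is not needed. Also $Q^{-2}_n=Q^2_{-n}$.

Write $Df=[f(\omega_n)-f(\omega_{n'})]/(\omega_n-\omega_{n'})$, with the value $f'(\omega_n)$ for $n=n'$, and define
\begin{align}
H_j&=\ve^{-3/2}\sum_nf(\omega_n)(Q^j_n)^2,\qquad K=\ve^{-3/2}\sum_nf(\omega_n)P_n^2,\nonumber\\
B_j&=\ve^{-3/2}\sum_{n,n'}Q^j_nQ^j_{n'}\,[u^3]_{n-n'}\,Df,\label{sums}\\
G_j&=(d+2)\ve H_j+2\ve^{-3/2}\sum_{n,n'}Q^j_nQ^j_{n'}\Bigl\{[u]_{n-n'}\,\omega_n\omega_{n'}D(f/\omega)-2j[u^2]_{n-n'}\,Df\Bigr\}.\nonumber
\end{align}
For $e<1$ the functions being expanded are analytic in time. Their coefficients decay exponentially, so all these sums converge absolutely.

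Let $\hat Q$ be the amplitude of a spectral line of $Q^je^{i\vartheta}$ on the perturbed orbit. We show that
\begin{equation}
\ve^{-3/2}\sum_nf(\omega)|\hat Q|^2=H_j+\sigma\bigl[G_j\cos\iota+2(m-j\cos\iota)B_j\bigr].
\label{mom}
\end{equation}
By Parseval's formula, the sum on the left is the time average of $\overline{Q^j}f({\sf W})Q^j$. Here ${\sf W}=-i\,d/dt+\dot\vartheta$ acts on periodic functions of $\chi$. If $t_0(\chi)$ is the Kepler time, then $dt=(1-h)dt_0$ by (\ref{chi}).

Multiplication by $(1-h)^{1/2}$ maps the measure $dt$ unitarily to $dt_0$. It turns ${\sf W}$ into the matrix
\begin{equation}
\omega_n\delta_{nn'}+\tfrac12(\omega_n+\omega_{n'})[h]_{n-n'}+[\dot\vartheta]_{n-n'} .
\end{equation}
The first-order change in a function of a diagonal matrix is the perturbation multiplied entrywise by $Df$ \cite{Bha}. The two factors $(1-h)^{1/2}$ that accompany $Q^j$ add $-\frac12[f(\omega_n)+f(\omega_{n'})][h]_{n-n'}$. The terms in $h$ then combine by the identity
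\begin{equation}
\tfrac12(\omega_n+\omega_{n'})Df-\tfrac12[f(\omega_n)+f(\omega_{n'})]=\omega_n\omega_{n'}D(f/\omega).
\end{equation}
The constant part $\sigma\ve\cos\iota$ of $h$ thereby contributes $(d-1)\ve H_j$ to $G_j$. The change of the period multiplies the average by $1+[h]_0=1+3\sigma\ve\cos\iota$, which contributes $3\ve H_j$. The remaining part of $h$ and the terms of $\dot\vartheta$ give the double sums in (\ref{sums}). This establishes (\ref{mom}).

The power of the current quadrupole carries an extra factor $v^2$. At the order considered, it may be evaluated on the Kepler orbit with the constant vector ${\bf N}=\hat{\bf L}-\frac32qv\,\hat{\bf z}$. Its modes have $j=\pm1$. With ${\bf X}=\ddot{\bf r}\times\dddot{\bf r}$, which is parallel to $\hat{\bf L}$, we have
\begin{align}
\mu^{-2}\dddot J_{ab}\dddot J_{ab}&=\tfrac12{\bf N}^2\,\dddot{\bf r}^{\,2}+\tfrac16({\bf N}\cdot\dddot{\bf r})^2=\tfrac12(1-3qv\cos\iota)\,\dddot{\bf r}^{\,2},\\
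\mu^{-2}\epsilon_{abc}\ddot J_{bd}\dddot J_{cd}&=\tfrac14\bigl[2{\bf N}^2{\bf X}-({\bf N}\cdot{\bf X}){\bf N}\bigr]_a
=\tfrac14(\hat{\bf L}\cdot{\bf X})\bigl[(1-3qv\cos\iota)\hat{\bf L}+\tfrac32qv\,\hat{\bf z}_\perp\bigr]_a ,
\end{align}
where $\hat{\bf z}_\perp=\hat{\bf z}-\hat{\bf L}\cos\iota$. The $z$ component of the second line, times $32/45$, gives $\sum m{\cal P}/\omega$. Both relations hold harmonic by harmonic. In units of $\mu^2\ve^{3/2}$, the spin terms of the current quadrupole are therefore
\begin{equation}
-\tfrac{8}{15}\sigma K\cos\iota,\qquad -\tfrac{8}{15}\sigma K\cos\iota,\qquad \tfrac{4}{15}\sigma K\sin^2\iota
\label{cur}
\end{equation}
in the sums of $f{\cal P}/\omega^6$ weighted with $1$, $j$ and $m-j\cos\iota$, respectively. Here $f$ is even in the first case and odd in the other two.

\section{Averaged Losses to All Orders}

We insert (\ref{F}) in (\ref{bal}), use (\ref{mom}) and (\ref{cur}), and sum over $m$ by (\ref{wig}). The modes $j=\pm2$ contribute equally. The last sum in (\ref{bal}) vanishes for $q=0$ by spherical symmetry, so the $L$ that multiplies it may be replaced by $\mu/v$.

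For a sequence ${\cal X}_s$, write
\begin{equation}
\{{\cal X}\}=\sum_{k=0}^\infty\frac{1}{k!}\Bigl(-\frac{428}{105}v^6\ln v\Bigr)^k\bigl({\cal X}_{2k}+2\pi v^3{\cal X}_{2k+1}\bigr).
\end{equation}
The parts of the losses linear in the spin are then, in units $M=1$,
\begin{equation}
\begin{aligned}
\av{E}_S&=-\mu^2q\,v^{13}\ve^{3/2}\cos\iota\;\{{\cal E}\},&
\av{L}_S&=-\mu^2q\,v^{10}\ve^{3/2}\cos\iota\;\{{\cal L}\},\\
\av{\iota}_S&=\mu\,q\,v^{11}\ve^{3/2}\sin\iota\;\{{\cal I}\},&
\av{C}_S&=-2\mu^3q\,v^{9}\ve^{3/2}\cos\iota\sin^2\iota\;\{{\cal C}\},
\end{aligned}
\label{main}
\end{equation}
up to terms of weight 5 and of weight 7 or more. With $k=\lfloor s/2\rfloor$, and superscripts giving the exponents in $f=\omega^N|\omega|^s$, the coefficients are
\begin{equation}
\begin{aligned}
{\cal E}_s&=\tfrac1{10}G_2^{6,s}+\tfrac1{30}G_0^{6,s}-\tfrac8{15}K^{6,s}-\tfrac{7k}{107}H_2^{7,s},\\
{\cal L}_s&=\tfrac15G_2^{5,s}-\tfrac8{15}K^{5,s}-\tfrac{14k}{107}H_2^{6,s},\\
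{\cal I}_s&=\tfrac15\bigl(B_2^{5,s}+B_0^{5,s}\bigr)+\tfrac4{15}K^{5,s}-\tfrac{7k}{214}\bigl(H_2^{6,s}+H_0^{6,s}\bigr),\\
{\cal C}_s&={\cal L}_s-{\cal I}_s-\tfrac15(3+e^2)H_2^{5,s}.
\end{aligned}
\label{coef}
\end{equation}
The terms proportional to $k$ come from the spin dependence of the exponent (\ref{gam}). The last line follows from $C=L^2\sin^2\iota$, the value of $L$ in (\ref{LT}), and the spin-free loss $-\frac15\mu^2v^7\ve^{3/2}\{H_2^{5}\}$ of $L$. The loss of $L_z$ follows in the same way from $L_z=L\cos\iota$.

For even $s$ the sums can be done in closed form. Then $f=\omega^d$, and we label the sums by $(d)$. Let ${\sf W}$ act on the amplitude $A$ of $Ae^{ij\chi}$. By (\ref{chi}), to first order in $\sigma$,
\begin{equation}
{\sf W}=(1+\sigma\ve\cos\iota)\bigl[{\sf W}_0+2\sigma\cos\iota\,(u{\sf W}_0-2ju^2)+2\sigma(m-j\cos\iota)u^3\bigr],
\end{equation}
where ${\sf W}_0=u^2(j-i\partial_\chi)$. Write $A=X(u)+iwY(u)$ as the pair $(X,Y)$. Since $w^2=2u-u^2-\ve$,
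\begin{equation}
{\sf W}_0(X,Y)=u^2\bigl(jX+(u-1)Y-w^2Y',\;X'+jY\bigr).
\end{equation}
Starting from $A_0=u^{-2}$ and $\delta_0=\eta_0=0$, define
\begin{equation}
A_{a+1}={\sf W}_0A_a,\qquad \delta_{a+1}={\sf W}_0\delta_a+uA_{a+1}-2ju^2A_a,\qquad \eta_{a+1}={\sf W}_0\eta_a+u^3A_a .
\label{rec}
\end{equation}

Let $\langle\cdot\rangle_\chi$ denote the mean over $\chi$, and put $A\cdot\tilde A=X\tilde X+w^2Y\tilde Y$. A time average equals $\ve^{3/2}$ times the mean over $\chi$ with the factor $u^{-2}[1+2\sigma(\ve-u)\cos\iota]$. Since ${\sf W}$ is self-adjoint, we may split $d=a+b$ in any way. Comparison with (\ref{mom}) gives
\begin{align}
H_j^{(d)}&=\bigl\langle u^{-2}A_a\cdot A_b\bigr\rangle_\chi,\qquad
B_j^{(d)}=\bigl\langle u^{-2}(\eta_a\cdot A_b+A_a\cdot\eta_b)\bigr\rangle_\chi,\nonumber\\
G_j^{(d)}&=\bigl\langle u^{-2}\bigl\{[(d+2)\ve-2u]A_a\cdot A_b+2\delta_a\cdot A_b+2A_a\cdot\delta_b\bigr\}\bigr\rangle_\chi .
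\label{means}
\end{align}
The sum $K^{(d)}$ is given by the formula for $H_j^{(d)}$ with $j=1$ and $A_0=u^{-1}$.

The iterates are listed in the Appendix. They are polynomials for $a\ge2$, and (\ref{rec}) makes them divisible by $u^2$ for $a\ge3$. As $d\ge5$, each integrand in (\ref{means}) can be taken to be a polynomial in $u$ and $\ve$. As in \cite{GPV}, the only pole is then at the origin of the $e^{i\chi}$ plane, and
\begin{equation}
\langle u^n\rangle_\chi=\sum_l\binom{n}{2l}\binom{2l}{l}\Bigl(\frac e2\Bigr)^{2l}.
\label{un}
\end{equation}

To bound the degrees, give $u$ and $w$ degree 1 and $\ve$ degree 2. The operator ${\sf W}_0$ raises the degree by at most 2. By induction from the values in the Appendix, for $a\ge3$ the degree of $A_a$ is at most $2a-3$ (or $2a-2$ when $j=1$), and that of $\delta_a$ and $\eta_a$ is at most $2a-1$. The integrands of $G_j^{(d)}$, $B_j^{(d)}$, $K^{(d)}$ and $H_j^{(d+1)}$ thus have degree at most $2d-5$, and their means are even in $e$.

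We conclude that {\em for every $k$, ${\cal E}_{2k}$ is a polynomial in $e^2$ of degree at most $2k+3$, and ${\cal L}_{2k}$, ${\cal I}_{2k}$, ${\cal C}_{2k}$ are polynomials in $e^2$ of degree at most $2k+2$, all with rational coefficients.}

For $k=0$ we recover the losses of \cite{Ryan,GPV}:
\begin{align}
-30\,{\cal E}_0&=1168+6584e^2+5694e^4+491e^6,\nonumber\\
-15\,{\cal L}_0&=488+1428e^2+549e^4,\qquad 30\,{\cal I}_0=488+1512e^2+285e^4 .
\end{align}
The 4.5PN logarithm has the coefficients
\begin{align}
-1605\,{\cal E}_2&=383320+6374240e^2+19078566e^4+17192750e^6+\tfrac{67766785}{16}e^8+\tfrac{966087}{8}e^{10},\nonumber\\
-1605\,{\cal L}_2&=342232+3531048e^2+5936091e^4+2281658e^6+\tfrac{771885}{8}e^8,\label{k1}\\
1605\,{\cal I}_2&=130796+1658490e^2+\tfrac{5604885}{2}e^4+\tfrac{3348955}{4}e^6+\tfrac{372915}{16}e^8 .\nonumber
\end{align}
For the squared logarithm at 7.5PN order we find
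\begin{align}
-1605\,{\cal E}_4&=2074456+85295084e^2+687740559e^4+\tfrac{3846475985}{2}e^6+\tfrac{34533652671}{16}e^8\nonumber\\
&\quad+\tfrac{28940294859}{32}e^{10}+\tfrac{13872054749}{128}e^{12}+\tfrac{405077175}{256}e^{14},\nonumber\\
-1605\,{\cal L}_4&=1910104+52336116e^2+272646651e^4+461227149e^6+\tfrac{4348844775}{16}e^8\nonumber\\
&\quad+\tfrac{1421938695}{32}e^{10}+\tfrac{110099745}{128}e^{12},\label{k2}\\
1605\,{\cal I}_4&=632492+21763200e^2+\tfrac{251893599}{2}e^4+199215702e^6+\tfrac{3006589215}{32}e^8\nonumber\\
&\quad+\tfrac{89866749}{8}e^{10}+\tfrac{39425085}{256}e^{12}.\nonumber
\end{align}

For odd $s$, the exact result is (\ref{coef}) with the sums (\ref{sums}). Only finitely many harmonics contribute to each power of $e$. Expanding (\ref{bes}), we get for every $s$, up to $O(e^4)$,
\begin{align}
H_2&=2^d+e^2\bigl[3^d+9-(3d-1)2^{d-1}\bigr],\qquad K=1+e^2\bigl[2^{d-2}-\tfrac12(3d-5)\bigr],\nonumber\\
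G_2&=-d\,2^d+e^2\bigl[(3d^2-7d+104)2^{d-1}+(d-36)3^{d-1}-45d-36\bigr],\nonumber\\
B_2+B_0&=d\,2^{d-1}+e^2\bigl[(d+9)3^{d-1}-(3d^2-d+48)2^{d-2}+11d+3\bigr]\qquad(f\ {\rm odd}),\label{small}\\
H_0&=2e^2,\qquad G_0=6d\,e^2\qquad(f\ {\rm even}).\nonumber
\end{align}
Carrying one more order, the 3PN spin-orbit tail begins as
\begin{align}
{\cal E}_1&=-\tfrac{1352}{15}-\tfrac{4339}{5}e^2-\tfrac{42271}{30}e^4+\dots,\qquad
{\cal L}_1=-\tfrac{232}{3}-\tfrac{6544}{15}e^2-\tfrac{22631}{60}e^4+\dots,\nonumber\\
{\cal I}_1&=\tfrac{116}{3}+\tfrac{796}{3}e^2+\tfrac{21947}{120}e^4+\dots
\label{tail}
\end{align}

\section{Concluding Remarks}

The results can be compared with Teukolsky calculations at several points. Relative to the Newtonian circular flux, the tail in (\ref{tail}) is
\[
-\pi qv^6\cos\iota\,\bigl(\tfrac{169}{6}+\tfrac{4339}{16}e^2+\tfrac{42271}{96}e^4+\dots\bigr),
\]
in agreement with \cite{SFIN}. For $e=0$, the values of ${\cal L}_1$ and ${\cal I}_1$ give the relative term $\pi qv^6(\frac{145}{12}-\frac{145}{4}\cos^2\iota)$ in the flux of $L_z$, as in Eq.~(4.7) of \cite{Sph}. For circular equatorial orbits, ${\cal E}_2$ gives the known term $\frac{1369}{9}qv^9\ln v$ \cite{Fuj}, which tests the spin dependence of (\ref{gam}).

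As an internal check, the polynomials (\ref{k1}) and (\ref{k2}), found from the recursion, agree through $e^2$ with (\ref{small}), found from the Bessel sums. We have not compared their higher coefficients with the electronic tables of \cite{SFIN,Equ}.

Some of the explicit polynomials lie within the range of those tables. This is the case for all of (\ref{k1}). It is also the case for ${\cal E}_4$ and ${\cal L}_4$, since the factor $\cos\iota$ in (\ref{main}) reduces them to equatorial data. We do not claim their numerical coefficients as new, although the degree bound now shows that these series terminate.

What goes beyond the earlier work is the formula (\ref{coef}) for all $k$, together with its validity for every $e<1$. In particular, it gives the inclination and Carter constant terms of eccentric orbits at 7.5PN order and at infinitely many higher orders. It also gives the spin-orbit tails of generic orbits without an expansion in $e$.

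All coefficients of ${\cal I}_0$, ${\cal I}_2$ and ${\cal I}_4$ are positive, and $\Lambda>0$. The first two logarithmic terms therefore reinforce the drift away from alignment found in \cite{Ryan,GPV}, at every eccentricity. The factor $\ve^{3/2}$ in (\ref{main}) cancels against the orbital period, so the tilt per revolution due to each ${\cal I}_{2k}$ stays finite as $e\to1$.

Equation (\ref{main}) determines coefficients of a formal series, and we make no claim that the sum over $k$ converges. The terms of weight 5 also follow from (\ref{fact}), but they require the spin-orbit multipoles at the next PN order. They are left for later work, as are horizon absorption and the higher powers of the spin.

\appendix
\section{The Iterates}

The recursion (\ref{rec}) gives the following pairs $(X,Y)$. For $j=0$,
\begin{align*}
A_2&=(2\ve-2u,\,0),\qquad A_3=(0,\,-2u^2),\qquad A_4=(-6u^5+10u^4-4\ve u^3,\,0),\\
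A_5&=(0,\,-30u^6+40u^5-12\ve u^4),\\
\delta_2&=(2\ve u-2u^3,\,0),\qquad \delta_3=(0,\,-6u^4-2u^3+2\ve u^2),\\
\delta_4&=\bigl(-30u^7+40u^6+(24-18\ve)u^5-20\ve u^4+4\ve^2u^3,\,0\bigr),\\
\delta_5&=\bigl(0,\,-210u^8+210u^7+(160-90\ve)u^6-92\ve u^5+12\ve^2u^4\bigr),\\
\eta_2&=(0,\,-u^2),\qquad \eta_3=(3u^4-3u^5,\,0),\qquad \eta_4=(0,\,10u^5-15u^6).
\end{align*}
For $j=2$,
\begin{align*}
A_2&=(4u^2-2u+2\ve,\,-4u),\qquad A_3=(8u^3,\,-2u^2),\qquad A_4=(10u^5+10u^4-4\ve u^3,\,20u^4),\\
A_5&=(120u^7-160u^6+72\ve u^5,\;90u^6+40u^5-12\ve u^4),\\
\delta_2&=(6u^3-16u^2+2\ve u,\;8u-6u^2),\\
\delta_3&=\bigl(-6u^5+6u^4-(16+8\ve)u^3,\;6u^4-2u^3+2\ve u^2\bigr),\\
\delta_4&=\bigl(18u^7-40u^6+(14\ve-40)u^5-20\ve u^4+4\ve^2u^3,\;-18u^6+40u^5-(40+20\ve)u^4\bigr),\\
\delta_5&=\bigl(-90u^9+514u^8-(920+180\ve)u^7+(320+412\ve)u^6-(144\ve+72\ve^2)u^5,\\
&\qquad 90u^8-70u^7+(30\ve-320)u^6-92\ve u^5+12\ve^2u^4\bigr),\\
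\eta_2&=(4u^3,\,-u^2),\qquad \eta_3=(9u^5+3u^4,\,6u^4),\qquad \eta_4=(48u^7-40u^6+24\ve u^5,\;57u^6+10u^5).
\end{align*}
For the current quadrupole ($j=1$, $A_0=u^{-1}$),
\begin{align*}
A_2&=(u^2,\,0),\qquad A_3=(u^4,\,2u^3),\qquad A_4=(9u^6-14u^5+6\ve u^4,\,6u^5),\\
A_5&=(45u^8-80u^7+36\ve u^6,\;60u^7-70u^6+24\ve u^5).
\end{align*}

The symmetry of ${\sf W}_0$ removes the need for further iterates, since
\[
B_j^{(2a+1)}=\bigl\langle u^{-2}(2\eta_a\cdot A_{a+1}+u^3A_a\cdot A_a)\bigr\rangle_\chi,\qquad
H_2^{(11)}=2\bigl\langle X_5^2+w^2Y_5(Y_5+X_5')\bigr\rangle_\chi ,
\]
where $A_5=(X_5,Y_5)$. The quantities entering ${\cal I}_2$ and ${\cal I}_4$ are, by (\ref{un}),
\begin{align*}
(B_2+B_0)^{(7)}&=\bigl\langle-24u^8+680u^7+(136-288\ve)u^6-56\ve u^5\bigr\rangle_\chi\\
&=448+5728e^2+9775e^4+2955e^6+\tfrac{1335}{16}e^8,\\
K^{(7)}&=1+24e^2+\tfrac{255}{4}e^4+\tfrac{55}{2}e^6+\tfrac{135}{128}e^8,\\
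(H_2+H_0)^{(8)}&=256+3628e^2+6907e^4+\tfrac{4689}{2}e^6+\tfrac{1197}{16}e^8,\\
(B_2+B_0)^{(9)}&=\bigl\langle360u^{12}-7464u^{11}+(21200+2520\ve)u^{10}+(3400-19968\ve)u^9\\
&\qquad+(4464\ve^2-2720\ve)u^8+512\ve^2u^7\bigr\rangle_\chi\\
&=2304+82104e^2+490803e^4+800940e^6+\tfrac{3117345}{8}e^8+\tfrac{769503}{16}e^{10}+\tfrac{87255}{128}e^{12},\\
K^{(9)}&=1+117e^2+\tfrac{10809}{8}e^4+\tfrac{14091}{4}e^6+\tfrac{317205}{128}e^8+\tfrac{53235}{128}e^{10}+\tfrac{7875}{1024}e^{12},\\
(H_2+H_0)^{(10)}&=1024+44212e^2+306469e^4+565655e^6+\tfrac{2452435}{8}e^8+\tfrac{1335715}{32}e^{10}+\tfrac{83025}{128}e^{12}.
\end{align*}

\end{document}
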